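\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\ve{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Id{\operatorname{Id}}
\def\dv{\operatorname{div}}
\def\ent{\mathrm{h}}
\def\kmin{k\text{-}\min}

\title[Coupling order statistics of log-concave vectors]{Optimal coupling of order statistics of log-concave vectors with independent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We couple an arbitrary isotropic log-concave vector in $\er^n$ with a vector that has the same marginals and independent coordinates. After a permutation, the two vectors are exactly equal in all but $Cn^{2/3}$ coordinates on average, and the order $n^{2/3}$ is optimal. A local version of the coupling shows that the $k$-th smallest modulus of a coordinate has asymptotically the same law as in the independent case whenever $k=o(n^{2/3})$. This range cannot be enlarged. We also answer a question of Lata{\l}a and Strzelecka on symmetric norms.
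\end{abstract}

\maketitle

\section{Introduction and main results}

A random vector $X=(X_1,\ldots,X_n)$ is \emph{log-concave} if, on the affine hull of its support, it has a density $e^{-V}$ with $V$ convex. It is \emph{isotropic} if $\Ex X=0$ and $\Cov X=\Id$. By $X'$ we denote the \emph{decoupled version} of $X$, whose coordinates are independent and satisfy $X_i'\overset{d}{=}X_i$. We write $\kmin_i x_i$ for the $k$-th smallest of the numbers $x_1,\ldots,x_n$.

Lata{\l}a and Strzelecka \cite{LS} proved that for a log-concave vector with uncorrelated coordinates the expected sum of the $k$ largest moduli is the same as for $X'$, up to universal constants. They also obtained bounds of this type for individual order statistics. Related tail bounds and comparisons can be found in \cite{La,ALLPT,LT}. All these results concern the \emph{size} of order statistics. Here we ask to what extent the order statistics of $X$ have the same \emph{distribution} as those of $X'$.

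We use a distance that counts only exact coincidences. For $x,y\in\er^n$ put
\[
d(x,y):=\min_{\pi}\#\{i\colon x_{\pi(i)}\neq y_i\}=\tfrac12|\Xi_x-\Xi_y|(\er),
\qquad \Xi_x:=\sum_{i=1}^n\delta_{x_i},
\]
where $\pi$ runs over all permutations. Thus $d(x,y)$ is the number of entries that must be replaced to turn the sorted list of $x$ into that of $y$.

\begin{thm}\label{thm:global}
Every isotropic log-concave vector $X$ in $\er^n$ can be coupled with its decoupled version so that
\[
\Ex\, d(X,X')\leq Cn^{2/3}.
\]
Conversely, for every sufficiently large $n$ there is an isotropic unconditional log-concave vector $X$ in $\er^n$ such that $\Ex\, d(X,X')\geq cn^{2/3}$ for every coupling.
\end{thm}

In particular, $|\Ex F(X)-\Ex F(X')|\leq Cn^{2/3}$ for every measurable symmetric function $F$ that changes by at most $1$ when one coordinate is changed. No continuity is required, so $F$ may depend on arbitrarily fine features of the sample.

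The permutation cannot be omitted. If $X$ consists of $n/2$ independent copies of a uniform point in a disc, then $X$ and $X'$ differ in at least $cn$ places on average, whatever the coupling. Log-concavity of the marginals is not enough either. For $X=(\ve_ig)_{i\leq n}$, with independent random signs $\ve_i$ and an independent Gaussian $g$, we have $d(X,X')\geq n-2$ almost surely.

The nearest earlier results concern a few coordinates at a time. The classical case is the sphere \cite{DF}. Recently Arnese and Lacker \cite{AL} proved approximate independence of typical sets of coordinates of log-concave vectors, for sets whose size may grow like a power of $n$. Theorem \ref{thm:global} treats all the coordinates at once. So does its local version, in which the variances may be different.

\begin{thm}\label{thm:local}
Let $X$ be a mean zero log-concave vector with uncorrelated coordinates and variances $\sigma_i^2>0$. Let $f_i$ be the density of $X_i$. Then $X$ can be coupled with a Poisson process $\Pi$ on $\er$ of intensity $\sum_if_i$ so that
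\[
\Ex|\Xi_X-\Pi|([-s,s])\leq Cs\Bigl(\sum_{i=1}^n\sigma_i^{-3/2}\Bigr)^{2/3}
\qquad\text{for }0<s\leq\frac1{10}\min_i\sigma_i .
\]
\end{thm}

In the isotropic case, about $k/n^{1/3}$ of the $k$ smallest moduli may be mismatched. This is negligible next to the natural fluctuation $\sqrt k$ exactly when $k=o(n^{2/3})$. To state the consequence, let $\Gamma_k$ be the sum of $k$ independent standard exponential variables, and put
\[
p_i(s):=\Pr(|X_i|\leq s),\qquad \Lambda(s):=\sum_{i=1}^np_i(s),
\]
\[
\Delta_k(X):=\sup_{s>0}\bigl|\Pr(\kmin_i|X_i|\leq s)-\Pr(\kmin_i|X_i'|\leq s)\bigr| .
\]

\begin{thm}\label{thm:kmin}
Under the assumptions of Theorem \ref{thm:local}, for all $1\leq k\leq n$ and $s>0$,
\begin{equation}\label{eq:kmin}
\bigl|\Pr(\kmin_i|X_i|\leq s)-\Pr(\Gamma_k\leq\Lambda(s))\bigr|
\leq C\Bigl(\sum_{i=1}^np_i(s)^3\Bigr)^{1/12}.
\end{equation}
If $X$ is isotropic, then the left-hand side is at most $C(k/n^{2/3})^{1/4}$ for every $s$, and
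\[
\Delta_k(X)\leq C\Bigl(\frac{k}{n^{2/3}}\Bigr)^{1/4}.
\]
\end{thm}

So for isotropic vectors $\Lambda(\kmin_i|X_i|)$ converges in law to $\Gamma_k$ when $k$ is fixed. It is asymptotically $\mathcal N(k,k)$ when $k\to\infty$ and $k=o(n^{2/3})$. For independent coordinates the same holds for all $k=o(n)$, by \cite{BH}. For log-concave vectors the restriction on $k$ is necessary, even under the strongest symmetry assumptions.

\begin{thm}\label{thm:sharp}
Let $k_n\leq n/2$ and $\liminf k_n/n^{2/3}>0$. Then there are isotropic log-concave vectors $X^{(n)}$ in $\er^n$, invariant under permutations and sign changes of coordinates, such that $\liminf\Delta_{k_n}(X^{(n)})>0$.
\end{thm}

Our last result answers Question 1 of \cite{LS}. A norm is \emph{symmetric} if it is invariant under permutations and sign changes of coordinates.

\begin{thm}\label{thm:norms}
For every log-concave vector $X$ with uncorrelated coordinates and every symmetric norm, $\Ex\|X\|\sim\Ex\|X'\|$.
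\end{thm}

Throughout we rely on the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (\cite[Theorem 1.1]{BKL}; see also \cite{SZ,BK}). It says that for every log-concave probability measure $\mu$ and every locally Lipschitz $g\in L^2(\mu)$,
\begin{equation}\label{eq:KLS}
\Var_\mu g\leq C\|\Cov\mu\|_{\mathrm{op}}\int|\nabla g|^2d\mu .
\end{equation}
Theorem \ref{thm:norms} is a short consequence of \eqref{eq:KLS} and \cite{LS}. The other theorems concern discontinuous statistics, about which \eqref{eq:KLS} says nothing directly.

The proof of Theorem \ref{thm:global} goes as follows. The soft local times of Popov and Teixeira \cite{PT} reduce it to showing that the sum of the conditional densities of $X_i$ given $X_1,\ldots,X_{i-1}$ is close in $L^1$ to $\sum_if_i$. We average these densities over intervals of length about $\ell$. This costs $n\ell$, because most of them are not too narrow. The averaged sum fluctuates by $\sqrt{n/\ell}$, as it would for independent coordinates. The two errors balance at $\ell=n^{-1/3}$, as in the estimation of a monotone density \cite{Bi}.

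\medskip
\noindent{\bf Question 1.} By Theorem \ref{thm:local}, for isotropic $X$ the joint laws of the $k$ smallest moduli of $X$ and $X'$ are close in total variation when $k=o(n^{1/3})$. Is this true for all $k=o(n^{2/3})$?

\medskip
\noindent{\bf Question 2.} We do not claim that the power $1/4$ in Theorem \ref{thm:kmin} is optimal. Is $\Delta_k(X)\leq Ck/n^{2/3}$?

\medskip
\textbf{Notation.} The letters $C,c$ stand for positive universal constants, which may change from line to line, and $a\sim b$ means $ca\leq b\leq Ca$. We write $W_2$ for the quadratic Wasserstein distance and $\ent$ for differential entropy.

Section \ref{sec:var} contains the variance bound, and Section \ref{sec:cond} deals with the conditional densities. The couplings are built in Section \ref{sec:coupling}, and Theorem \ref{thm:kmin} is deduced in Section \ref{sec:kmin}. Section \ref{sec:sharp} gives the examples that show optimality. Theorem \ref{thm:norms} is proved in Section \ref{sec:norms}.

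\section{Variance of additive statistics}\label{sec:var}

We recall some standard facts (see \cite[Section 5]{LV} and \cite[Chapter 2]{BGVV}). An isotropic log-concave density on $\er$ or $\er^2$ is at most $Ce^{-c|z|}$. On $\er$, such a density $e^{-\psi}$ is at most $1$ and gives mass at least $1/e$ to each of the half-lines starting at $0$. Hence each of $[1/3,6]$ and $[-6,-1/3]$ has mass at least $1/e-1/3-1/36>0$. By convexity of $\psi$ we get
\begin{equation}\label{eq:1d}
\psi\geq0,\qquad |t|\leq C(1+\psi(t)),\qquad
\psi\leq C\ \text{on }[-\tfrac13,\tfrac13],\qquad
|\psi'|\leq C\ \text{on }[-\tfrac3{10},\tfrac3{10}].
\end{equation}

\begin{prop}\label{prop:var}
Let $X$ be isotropic and log-concave, and let $\Phi=\sum_i\varphi_i(X_i)$ with $\varphi_i$ measurable.
\begin{itemize}
\item[(i)] If the $\varphi_i$ take values in a separable Hilbert space and $|\varphi_i(t)|\leq a_i(1+|t|)$, then $\Ex|\Phi-\Ex\Phi|^2\leq C\sum_ia_i^2$.
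\item[(ii)] If the $\varphi_i$ are real, bounded and vanish outside $[-\frac15,\frac15]$, then $\Var\Phi\leq C\sum_i\int\varphi_i^2$.
\end{itemize}
\end{prop}

Call a log-concave measure $\mu=e^{-V}dx$ \emph{regular} if $V$ is smooth, its derivatives grow at most polynomially, and $a\Id\leq\nabla^2V\leq b\Id$ for some $a,b>0$. The following facts are collected in \cite[Section 2]{BKL}. Put $L=\Delta-\langle\nabla V,\nabla\rangle$. If $F$ is smooth, has mean zero and has derivatives of polynomial growth, then $Lu=F$ has a solution in the same class. For functions in this class,
\begin{equation}\label{eq:bochner}
\int(Lu)^2d\mu=\int\bigl(\|\nabla^2u\|_{\mathrm{HS}}^2+\langle\nabla^2V\nabla u,\nabla u\rangle\bigr)d\mu .
\end{equation}
Moreover, $L$ is essentially self-adjoint on $C_c^\infty$, so $L(C_c^\infty)$ is dense among the mean zero functions in $L^2(\mu)$.

Every isotropic log-concave density is an a.e.\ limit of regular isotropic ones: convolve with a Gaussian, multiply by a Gaussian factor and normalise. A variance is half the mean squared difference of two independent copies. So by Fatou's lemma it suffices to prove Proposition \ref{prop:var} for a regular law $\mu=e^{-V}dx$, which we fix for the rest of this section.

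Single out one coordinate and write $x=(t,y)\in\er\times\er^{n-1}$. Let $e^{-\psi(t)}$ be the density of this coordinate, and let $\mu_t=e^{\psi(t)-V(t,y)}dy$ be the conditional law of the others. Put
\[
\omega(t):=(1+\psi(t))^3(1+|\psi'(t)|).
\]

\begin{lem}\label{lem:slices}
For $t\in\er$ and $|t'|\leq 3/10$ we have $W_2(\mu_t,\mu_{t'})^2\leq C\omega(t)$.
\end{lem}

\begin{proof}
Let $s$ lie between $t$ and $t'$, so that $\psi(s)\leq\psi(t)+C$. For a unit vector $\theta$, the pair $(t,\langle\theta,y\rangle)$ is isotropic and log-concave under $\mu$. So under $\mu_s$ the density of $\langle\theta,y\rangle$ is at most $Ce^{\psi(s)-c|z|}$, and its second moment is at most $C(1+\psi(s))^2$. Hence the barycenter $b_s$ of $\mu_s$ satisfies $|b_s|\leq C(1+\psi(t))$. By \eqref{eq:KLS}, the Poincar\'e constant of $\mu_s$ is at most $C(1+\psi(t))^2$.

Next we use the local form of Pr\'ekopa's theorem, as in \cite{BBN}. Let $L_s$ be the operator associated with $\mu_s$. The function $F=\partial_tV(s,\cdot)-\psi'(s)$ has mean zero under $\mu_s$, so we may solve $L_su_s=F$. Then
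\[
\partial_s\mu_s=-F\mu_s=-\dv(\mu_s\nabla u_s),\qquad b_s'=\int\nabla u_s\,d\mu_s .
\]
We have $\int F^2d\mu_s=\int(L_su_s)^2d\mu_s=-\int\langle\nabla_y\partial_tV,\nabla u_s\rangle d\mu_s$. Together with \eqref{eq:bochner} this gives
\begin{align*}
\psi''(s)&=\int(\partial_t^2V-F^2)\,d\mu_s
=\int\bigl(\partial_t^2V+2\langle\nabla_y\partial_tV,\nabla u_s\rangle+(L_su_s)^2\bigr)d\mu_s\\
&=\int\bigl(\|\nabla^2u_s\|_{\mathrm{HS}}^2+\langle\nabla^2V\,(1,\nabla u_s),(1,\nabla u_s)\rangle\bigr)d\mu_s
\geq\int\|\nabla^2u_s\|_{\mathrm{HS}}^2\,d\mu_s .
\end{align*}
By the Poincar\'e inequality, $\int|\nabla u_s-b_s'|^2d\mu_s\leq C(1+\psi(t))^2\psi''(s)$.

The centered translates of the measures $\mu_s$ solve the continuity equation with velocity $\nabla u_s(\cdot+b_s)-b_s'$. The $W_2$-distance between the ends of such a curve is at most the integral of the $L^2$-norm of the velocity \cite[Theorem 8.3.1]{AGS}. Therefore
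\begin{align*}
W_2(\mu_t,\mu_{t'})&\leq|b_t-b_{t'}|+C(1+\psi(t))\Bigl|\int_t^{t'}\sqrt{\psi''(s)}\,ds\Bigr|\\
&\leq C(1+\psi(t))\Bigl(1+\sqrt{|t-t'|\,|\psi'(t)-\psi'(t')|}\Bigr),
\end{align*}
and it remains to apply \eqref{eq:1d}.
\end{proof}

The next lemma says that integrating out all coordinates but one preserves Sobolev regularity. Write $\|g\|_{H^1}^2:=\int(g^2+|\nabla g|^2)d\mu$.

\begin{lem}\label{lem:trace}
Let $g\colon\er^n\to\er$ be Lipschitz and compactly supported, and put $Q(t):=\int g(t,y)e^{-V(t,y)}dy$. Then
\[
\int_{-1/5}^{1/5}Q'(t)^2dt\leq C\|g\|_{H^1}^2
\qquad\text{and}\qquad
\int_\er(1+|t|)|Q'(t)|dt\leq C\|g\|_{H^1}.
\]
\end{lem}

\begin{proof}
Treating $g_+$ and $g_-$ separately, we may assume that $g\geq0$. Put $M(t)^2:=\int(g^2+|\nabla g|^2)d\mu_t$, so that $\int M^2e^{-\psi}=\|g\|_{H^1}^2$.

Fix $t\leq1/5$ and $t'=3/10$, and let $T$ be the Brenier map from $\mu_t$ to $\mu_{t'}$. Since $\mu$ is regular, $T$ is Lipschitz by Caffarelli's contraction theorem \cite{Ca,Ko}. Put $v(y):=(T(y)-y)/(t'-t)$. By Lemma \ref{lem:slices}, $\int|v|^2d\mu_t\leq C\omega(t)$.

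As in \cite{CE}, we combine the change of variables formula, the convexity of $V$ and the inequality $\log\det\nabla T\leq\operatorname{tr}(\nabla T-\Id)$. For a.e.\ $y$ they give
\begin{align*}
\psi(t')-\psi(t)&=V(t',T(y))-V(t,y)-\log\det\nabla T(y)\\
&\geq(t'-t)\bigl(\partial_tV+\langle\nabla_yV,v\rangle-\dv v\bigr)(t,y).
\end{align*}
The left-hand side is at most $C$ by \eqref{eq:1d}, and $t'-t\geq1/10$. Hence
\[
\partial_tV+\langle\nabla_yV,v\rangle-\dv v\leq C .
\]
Multiply this by $ge^{-V}\geq0$ and integrate by parts in $y$. For a.e.\ $t\leq 1/5$ we obtain
\[
Q'(t)=\int(\partial_tg-g\,\partial_tV)e^{-V}dy
\geq\int\bigl(\partial_tg+\langle\nabla_yg,v\rangle-Cg\bigr)e^{-V}dy
\geq-Ce^{-\psi(t)}\sqrt{\omega(t)}\,M(t).
\]
In the same way, with $t'=-3/10$, we get $Q'\leq Ce^{-\psi}\sqrt\omega\,M$ a.e.\ on $[-1/5,\infty)$.

On $[-1/5,1/5]$ both bounds hold and $\omega\leq C$, which proves the first assertion. It also follows that
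\[
Q(0)\leq\frac52\int_{-1/5}^{1/5}Q+\int_{-1/5}^{1/5}|Q'|\leq C\|g\|_{H^1}.
\]
Consequently,
\begin{align*}
\int_0^\infty(1+t)|Q'|\,dt&=2\int_0^\infty(1+t)(Q')_+dt+Q(0)+\int_0^\infty Q\,dt\\
&\leq C\|g\|_{H^1}\Bigl(1+\int_\er(1+|t|)^2\omega\, e^{-\psi}dt\Bigr)^{1/2}.
\end{align*}
By \eqref{eq:1d} the last integral is at most $C\int(1+|\psi'|)e^{-\psi/2}\leq C$. The negative half-line is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
We use the duality method of \cite{Kl,BCE}. Let $u\in C_c^\infty(\er^n)$. Let $Q_i$ be the function from Lemma \ref{lem:trace} for the $i$-th coordinate and $g=\partial_iu$. Since $e^{-V}Lu=\dv(e^{-V}\nabla u)$,
\begin{equation}\label{eq:dual}
\Ex\,\Phi\,Lu(X)=\sum_i\int\varphi_i(t)Q_i'(t)\,dt .
\end{equation}
By \eqref{eq:KLS} and \eqref{eq:bochner},
\[
\sum_i\|\partial_iu\|_{H^1}^2=\int\bigl(|\nabla u|^2+\|\nabla^2u\|_{\mathrm{HS}}^2\bigr)d\mu\leq C\int(Lu)^2d\mu .
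\]
In case (ii), Lemma \ref{lem:trace} and the Cauchy--Schwarz inequality bound \eqref{eq:dual} by $C(\sum_i\int\varphi_i^2)^{1/2}\|Lu\|_{L^2(\mu)}$. The assertion follows from the density of $L(C_c^\infty)$.

In case (i) we may assume that the Hilbert space is $\er^m$. The second bound of Lemma \ref{lem:trace} holds for $\er^m$-valued $g$ too, with a constant independent of $m$. To see this, apply it to $\langle g,\gamma\rangle$ with $\gamma$ a standard Gaussian vector, and take the expectation over $\gamma$. So for $\er^m$-valued $u$,
\[
|\Ex\langle\Phi,Lu(X)\rangle|\leq C\sum_ia_i\|\partial_iu\|_{H^1}\leq C\Bigl(\sum_ia_i^2\Bigr)^{1/2}\|Lu\|_{L^2(\mu)},
\]
and we conclude as before.
\end{proof}

\section{Conditional distributions of coordinates}\label{sec:cond}

In this section $X$ is isotropic and log-concave. Let $\rho_i$ be the conditional density of $X_i$ given $X_1,\ldots,X_{i-1}$. It is a random log-concave function. Let $s_i$ be its standard deviation, and put
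\[
w_i:=\min\{1,\operatorname{Med}s_i\}>0 .
\]
Some of the $w_i$ may be small, and we first show that there are few of these. The tool is an entropy bound, in which we use convexity as Cover and Zhang did in \cite{CZ}.

\begin{lem}\label{lem:entropy}
Let $G$ be a standard Gaussian vector independent of $X$. Then for $0<\ve\leq1$,
\[
\ent(X+\ve G)-\ent(X)\leq Cn\ve^{2/3}.
\]
\end{lem}

\begin{proof}
The vector $Z=X+\ve G$ has a density $e^{-U}$ with $0\leq\nabla^2U\leq\ve^{-2}\Id$. Let $\bar Z$ be the arithmetic mean of $q$ independent copies of $Z$, and put $b:=\ve\sqrt{q/(1+\ve^2)}$. Then $b\bar Z/\ve$ is a normalised sum of $q$ independent copies of an isotropic log-concave vector.

By \cite[Theorem 4.1]{CFP}, a normalised sum of $q$ independent isotropic vectors in $\er^n$ with Poincar\'e constant $C_P$ is within $W_2$-distance $\sqrt{n(C_P-1)/q}$ of the standard Gaussian law. In view of \eqref{eq:KLS}, there is a standard Gaussian vector $\tilde G$ such that $D:=\tilde G-b\bar Z/\ve$ satisfies $\Ex|D|^2\leq Cn/q$. We take the pair $(\bar Z,\tilde G)$ independent of $Z$.

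Since $D$ is centered and independent of $Z$, we have $\Ex U(Z+\ve D)\leq\ent(Z)+\frac12\Ex|D|^2$. By convexity, $\Ex U(\bar Z)\leq\ent(Z)$. The entropy of any vector $Y$ is at most $\Ex U(Y)$. Therefore
\[
\ent\Bigl(\frac{Z+\ve\tilde G}{1+b}\Bigr)
\leq\Ex U\Bigl(\frac{Z+\ve D}{1+b}+\frac{b\bar Z}{1+b}\Bigr)\leq\ent(Z)+\frac{Cn}{q}.
\]
With $q=\lceil\ve^{-2/3}\rceil$ this yields
\[
\ent(X+\sqrt2\ve G)-\ent(X+\ve G)\leq n\log(1+b)+\frac{Cn}q\leq Cn\ve^{2/3}.
\]
Apply this with $2^{-j/2}\ve$ in place of $\ve$ and sum over $j\geq1$. To finish, note that $\limsup_{\delta\to0}\ent(X+\delta G)\leq\ent(X)$, because entropy relative to the Gaussian measure is lower semicontinuous.
\end{proof}

\begin{lem}\label{lem:widths}
For every $m\leq n$ we have $\sum_{i=1}^mw_i^{-1/2}\leq Cm$.
\end{lem}

\begin{proof}
The vector $(X_1,\ldots,X_m)$ is isotropic and log-concave, so we may assume that $m=n$. Write $X_{<i}=(X_1,\ldots,X_{i-1})$. By the chain rule, and since conditioning reduces entropy,
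\[
\ent(X+\ve G)-\ent(X)\geq\sum_i\bigl(\ent(X_i+\ve G_i\mid X_{<i})-\ent(X_i\mid X_{<i})\bigr)
\geq\frac12\sum_i\Ex\log\Bigl(1+\frac{\ve^2}{s_i^2}\Bigr).
\]
The last step uses the entropy power inequality and the fact that a variable with variance $s^2$ has entropy at most $\frac12\log(2\pi es^2)$.

If $w_i\leq\ve<1$, then $\Pr(s_i\leq\ve)\geq1/2$. So Lemma \ref{lem:entropy} gives $\#\{i\colon w_i\leq\ve\}\leq Cn\ve^{2/3}$. In other words, $\#\{i\colon w_i^{-1/2}\geq u\}\leq Cnu^{-4/3}$ for $u>1$, and we integrate over $u$.
\end{proof}

The number $w_i$ describes only the typical width of $\rho_i$. By log-concavity it nevertheless controls the average regularity of $\rho_i$, even at a fixed point.

\begin{lem}\label{lem:shift}
For every $z>0$,
\[
\int_\er\Ex|\rho_i(x+z)-\rho_i(x)|\,dx\leq\frac{Cz}{w_i},
\qquad
\sup_{|x|\leq1/10}\Ex|\rho_i(x+z)-\rho_i(x)|\leq\frac{Cz}{w_i}.
\]
\end{lem}

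\begin{proof}
Let $f(y,x)$ be the log-concave density of $(X_1,\ldots,X_i)$, where $y\in\er^{i-1}$. Put
\[
g(x,z):=\Ex\min\{\rho_i(x),\rho_i(x+z)\}=\int\min\{f(y,x),f(y,x+z)\}\,dy .
\]
By Pr\'ekopa's theorem, $g$ is log-concave on $\er^2$ and $\bar g(z):=\int g(x,z)dx$ is log-concave on $\er$. Moreover $g(x,0)=f_i(x)$ and
\begin{equation}\label{eq:overlap}
\Ex|\rho_i(x+z)-\rho_i(x)|=f_i(x)+f_i(x+z)-2g(x,z).
\end{equation}
Since $\rho_i$ is unimodal and bounded by $1/s_i$, we have $\int\min\{\rho_i(x),\rho_i(x+z)\}dx\geq1-z/s_i$. As $\Pr(s_i\geq w_i)\geq1/2$, this gives $\bar g(w_i/2)\geq1/4$.

Write $z=\theta w_i/2$. If $\theta>1/100$, both assertions are trivial, because their left-hand sides are at most $2$. Otherwise $\bar g(z)\geq4^{-\theta}\geq1-2\theta$, and integrating \eqref{eq:overlap} gives the first assertion.

For the second one, note that $g(x,z)\leq f_i(x)$ and $\Pr(|X_i|>3)\leq1/9$. So there is $x_0\in[-3,3]$ with $g(x_0,w_i/2)\geq1/50$. For $|x|\leq1/10$ write
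\[
(x,z)=\theta\,(x_0,w_i/2)+(1-\theta)(x_1,0).
\]
Then $|x_1-x|\leq4\theta$. By \eqref{eq:1d}, $f_i$ is bounded by $1$ and is $C$-Lipschitz on $[-3/10,3/10]$. Hence
\[
g(x,z)\geq50^{-\theta}f_i(x_1)^{1-\theta}\geq f_i(x)-C\theta,
\]
and \eqref{eq:overlap} is at most $C\theta$.
\end{proof}

\section{Construction of the coupling}\label{sec:coupling}

Let $X$ be a random vector with a density. As before, $f_i$ is the density of $X_i$ and $\rho_i$ is its conditional density given $X_1,\ldots,X_{i-1}$. Let $\xi_1,\ldots,\xi_n$ be independent standard exponential variables, independent of $X$. Put
\[
S(x):=\sum_{i=1}^n\xi_i\rho_i(x),\qquad\lambda(x):=\sum_{i=1}^nf_i(x).
\]
The function $S$ is the soft local time of Popov and Teixeira, and the construction below is theirs \cite[Section 4]{PT}.

\begin{lem}\label{lem:slt}
The vector $X$ can be coupled with a Poisson process $\Pi$ of intensity $\lambda$ so that for every Borel set $A\subset\er$,
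\[
\Ex|\Xi_X-\Pi|(A)\leq\int_A\Ex|S(x)-\lambda(x)|\,dx .
\]
\end{lem}

\begin{proof}
Let $\eta$ be a unit rate Poisson process on $\er\times(0,\infty)$. Given a probability density $\rho$, let $\xi$ be the least number such that a point of $\eta$ lies on the graph of $\xi\rho$. Then $\xi$ is standard exponential, and the abscissa of that point is independent of $\xi$ and has density $\rho$. The other points, lowered by $\xi\rho$, form a copy of $\eta$ independent of both (see \cite{PT}).

Apply this successively with $\rho_1,\ldots,\rho_n$. We obtain $(\xi_i,X_i)_{i\leq n}$ with the required joint law. The numbers $X_i$ are exactly the abscissas of the points of $\eta$ in $H:=\{(x,u)\colon u\leq S(x)\}$. Let $\Pi$ consist of the abscissas of the points in $H_0:=\{(x,u)\colon u\leq\lambda(x)\}$.

We claim that $\Ex\,\eta(D\cap H)=\Ex\,\mathrm{area}(D\cap H)$ for every deterministic Borel set $D$. Put $S_i=\sum_{j\leq i}\xi_j\rho_j$ and condition on the first $i-1$ steps. The probability that the $i$-th point lies in $D$ is
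\[
\int_\er\int_0^\infty\ind_D\bigl(x,S_{i-1}(x)+t\rho_i(x)\bigr)\rho_i(x)e^{-t}\,dt\,dx .
\]
Since $e^{-t}=\Pr(\xi_i\geq t)$, this is also the expected area of the part of $D$ between the graphs of $S_{i-1}$ and $S_i$. Summing over $i$ proves the claim.

Now $\ind_{H\triangle H_0}=\ind_H+\ind_{H_0}-2\cdot\ind_{H\cap H_0}$. So the expected number of points of $\eta$ in $H\triangle H_0$ above $A$ equals the expected area of this region, which is $\int_A\Ex|S-\lambda|$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\ell_1,\ldots,\ell_n>0$. Put $\varphi_{i,x}:=\ell_i^{-1}\ind_{[x,x+\ell_i]}$ and
\[
\delta_i(x):=\frac1{\ell_i}\int_0^{\ell_i}\Ex|\rho_i(x+z)-\rho_i(x)|\,dz .
\]
Then
\[
\Ex|S(x)-\lambda(x)|\leq2\sum_i\delta_i(x)+2\Bigl(\sum_i\Ex\varphi_{i,x}(X_i)^2\Bigr)^{1/2}
+\Bigl(\Var\sum_i\varphi_{i,x}(X_i)\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $Y_i=\varphi_{i,x}(X_i)$ and $\bar Y_i=\Ex(Y_i\mid X_1,\ldots,X_{i-1})$. Thus $\bar Y_i$ is the average of $\rho_i$ over $[x,x+\ell_i]$, and $e_i:=\rho_i(x)-\bar Y_i$ satisfies $\Ex|e_i|\leq\delta_i(x)$. We have
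\[
S(x)-\lambda(x)=\sum_i(\xi_ie_i-\Ex e_i)+\sum_i(\xi_i-1)\bar Y_i+\sum_i(\bar Y_i-Y_i)+\sum_i(Y_i-\Ex Y_i).
\]
The first sum has $L^1$-norm at most $2\sum_i\delta_i(x)$. The second and third sums have orthogonal terms, so each has second moment at most $\sum_i\Ex Y_i^2$. The fourth sum gives the variance term.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:global}]
Take $\ell_i:=w_i^{1/2}n^{-1/3}\leq1$. By Lemmas \ref{lem:shift} and \ref{lem:widths},
\[
\sum_i\int_\er\delta_i(x)\,dx\leq C\sum_i\frac{\ell_i}{w_i}\leq Cn^{2/3},
\qquad\sum_i\frac1{\ell_i}\leq Cn^{4/3}.
\]
Let $\mathcal H=L^2(\er,(1+|x|)^2dx)$, and let $\varphi_i(t)\in\mathcal H$ be the function $x\mapsto\varphi_{i,x}(t)$. Then $|\varphi_i(t)|_{\mathcal H}^2\leq C(1+|t|)^2/\ell_i$. By Proposition \ref{prop:var}(i),
\[
\int_\er(1+|x|)^2\Bigl(\sum_i\Ex\varphi_{i,x}(X_i)^2+\Var\sum_i\varphi_{i,x}(X_i)\Bigr)dx
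\leq C\sum_i\frac1{\ell_i}\leq Cn^{4/3}.
\]
Since $(1+|x|)^{-2}$ is integrable, Lemma \ref{lem:split} and the Cauchy--Schwarz inequality give $\int_\er\Ex|S-\lambda|\leq Cn^{2/3}$. By Lemma \ref{lem:slt}, $\Ex|\Xi_X-\Pi|(\er)\leq Cn^{2/3}$.

The vector $X'$ is also isotropic and log-concave, and it has the same $\lambda$. So it admits such a coupling too, and we glue the two couplings along $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Order the coordinates so that $\sigma_1\leq\ldots\leq\sigma_n$. Let $w_i$ be the numbers from Section \ref{sec:cond} for the isotropic vector $(X_i/\sigma_i)_{i\leq n}$. By Lemma \ref{lem:widths} and summation by parts,
\[
R:=\sum_i\sigma_i^{-3/2}w_i^{-1/2}\leq C\sum_i\sigma_i^{-3/2}.
\]
Put $r_i:=\frac1{10}(w_i/\sigma_i)^{1/2}R^{-1/3}$ and $\ell_i:=\sigma_ir_i$. Bounding $R$ below by its $i$-th term, we see that $r_i\leq\frac1{10}w_i^{2/3}\leq\frac1{10}$.

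Let $|x|\leq\sigma_1/10$. After rescaling, Lemma \ref{lem:shift} gives $\delta_i(x)\leq Cr_i/(\sigma_iw_i)$. The function $t\mapsto\varphi_{i,x}(\sigma_it)$ vanishes outside $[-\frac15,\frac15]$, and its square has integral $1/(\sigma_i^2r_i)$. So Lemma \ref{lem:split} and Proposition \ref{prop:var}(ii) yield
\[
\Ex|S(x)-\lambda(x)|\leq C\sum_i\frac{r_i}{\sigma_iw_i}+C\Bigl(\sum_i\frac1{\sigma_i^2r_i}\Bigr)^{1/2}\leq CR^{2/3}.
\]
It remains to apply Lemma \ref{lem:slt} with $A=[-s,s]$.
\end{proof}

\section{Distribution of the $k$-th minimum}\label{sec:kmin}

\begin{proof}[Proof of Theorem \ref{thm:kmin}]
In the coupling of Theorem \ref{thm:local} put $N:=\Xi_X([-s,s])$ and $P:=\Pi([-s,s])$. Then $P$ is Poisson with mean $\Lambda=\Lambda(s)$, and the left-hand side of \eqref{eq:kmin} equals
\[
e(s):=|\Pr(N\geq k)-\Pr(P\geq k)| .
\]
Let $p=(p_i(s))_{i\leq n}$. By \eqref{eq:1d}, $p_i\sim\min\{1,s/\sigma_i\}$. We may assume that $\|p\|_3$ is smaller than a suitable constant, and then $s\leq\min_i\sigma_i/10$. Theorem \ref{thm:local} and H\"older's inequality give
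\begin{equation}\label{eq:NP}
\Ex|N-P|\leq C\|p\|_{3/2}\leq C\sqrt{\Lambda\|p\|_3}.
\end{equation}

Let $u>0$. If $|N-P|<u$ and exactly one of $N,P$ is at least $k$, then $P$ belongs to a fixed set of at most $2u$ integers. The atoms of $P$ have mass at most $\Lambda^{-1/2}$. Therefore
\[
e(s)\leq\frac{\Ex|N-P|}{u}+\frac{2u}{\sqrt\Lambda}.
\]
The choice $u=\sqrt\Lambda\,\|p\|_3^{1/4}$ proves \eqref{eq:kmin}.

Now let $X$ be isotropic, so that $p_i\sim\Lambda/n$. Put $\beta:=(k/n^{2/3})^{1/4}\geq n^{-1/6}$. We may assume that $\beta$ is small, and in particular that $n$ is large. Choose $s_0$ with $\Lambda(s_0)=\max\{2k,n^{1/6}\}$. For $s\leq s_0$, inequality \eqref{eq:kmin} and the bound $e(s)\leq\Ex|N-P|$ combined with \eqref{eq:NP} give
\[
e(s)\leq C\min\bigl\{(\Lambda n^{-2/3})^{1/4},\ \Lambda n^{-1/3}\bigr\}\leq C\beta .
\]
By Chebyshev's inequality, at $s=s_0$ we have $\Pr(P\geq k)\geq1-4/\Lambda(s_0)\geq1-4\beta$. Both probabilities in $e(s)$ increase with $s$, so for $s\geq s_0$ both are at least $1-C\beta$. Thus $e(s)\leq C\beta$ for all $s$. The same estimate holds for $X'$, and the bound on $\Delta_k(X)$ follows.
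\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

In the first example each block of coordinates has a sharp edge, and the position of this edge is random.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:global}]
Let $m=\lceil An^{2/3}\rceil$ and $K=\lfloor n/m\rfloor$, where the constant $A$ will be chosen large. Throughout, $n$ is sufficiently large in terms of $A$.

For $\beta\in[1,2]$ let $(R,Y)\in(0,\infty)\times\er^m$ have the log-concave density proportional to
\[
\exp(-\beta mr-\|y\|_1)\,\ind_{\{\|y\|_\infty\leq r\}} .
\]
The vector $Y$ is log-concave and invariant under permutations and sign changes. So $Y/v$ is isotropic for some $v=v_{m,\beta}$, which is continuous in $\beta$. Given $R$, the $Y_i$ are independent, with density proportional to $e^{-|y|}$ on $[-R,R]$.

The density of $R$ is proportional to $(e^{-\beta r}(1-e^{-r}))^m$ and has its mode at $r_\beta=\log(1+1/\beta)$. By Laplace's method, $\sqrt m(R-r_\beta)$ converges in law to $\mathcal N(0,1/(\beta+\beta^2))$, uniformly in $\beta$. Hence $v\sim1$ and
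\begin{equation}\label{eq:edge}
\Pr(R\leq r_\beta)\geq c,\qquad\Pr(R\geq r_\beta+vm^{-1/2})\geq c .
\end{equation}
Moreover, $v_{m,\beta}/r_\beta$ converges to the standard deviation of the density proportional to $e^{-r_\beta|y|}$ on $[-1,1]$. This limit is different for $\beta=1$ and $\beta=2$. So for large $m$ the range of $\beta\mapsto r_\beta/v_{m,\beta}$ contains a fixed interval $[x_0,x_0+c_1]$.

For $j\leq K$ choose $\beta_j$ with $r_{\beta_j}/v_{m,\beta_j}=x_j:=x_0+c_1j/K$. Let $X$ consist of $K$ independent blocks $Y/v$ with parameters $\beta_1,\ldots,\beta_K$, completed by independent standard Gaussian coordinates. Then $X$ is isotropic, unconditional and log-concave. Since $n\leq(m/A)^{3/2}$, the intervals $I_j:=[x_j,x_j+m^{-1/2}]$ are disjoint when $A$ is large.

Let $R_j$ be the variable $R$ of the $j$-th block. Given $R_j$, the expected number of coordinates of this block in $I_j$ is $0$ on the first event in \eqref{eq:edge}, and at least $c\sqrt m$ on the second. The other blocks are independent of $R_j$. By Jensen's inequality,
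\[
\Ex|\Xi_X(I_j)-\Ex\Xi_X(I_j)|\geq c_2\sqrt m,
\]
where $c_2$ does not depend on $A$. On the other hand, $\Xi_{X'}(I_j)$ has the same mean and is a sum of independent indicators. The marginal densities are at most $1$, so
\[
\Ex|\Xi_{X'}(I_j)-\Ex\Xi_X(I_j)|\leq(nm^{-1/2})^{1/2}\leq A^{-3/4}\sqrt m .
\]
Fix $A$ so large that also $A^{-3/4}\leq c_2/2$. Then for every coupling,
\[
2\,\Ex\,d(X,X')\geq\sum_{j\leq K}\Ex|\Xi_X(I_j)-\Xi_{X'}(I_j)|\geq\frac{c_2}2K\sqrt m\geq cn^{2/3}.\qedhere
\]
\end{proof}

In the second example the potential of a product measure has two nearby kinks. They supply enough convexity to let us penalise the fluctuations of the number of small coordinates.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $k=k_n$ and let $n$ be large. Put $\ell:=\min\{k/n,k^{-1/2}\}$. By assumption $\ell\sqrt k=\min\{k^{3/2}/n,1\}$ stays bounded away from $0$. For $s>0$ define
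\[
U(x):=(|x|-s)_++(|x|-s-\ell)_+,\qquad
\varphi(x):=1-\frac{(|x|-s)_+-(|x|-s-\ell)_+}{\ell}.
\]
Thus $0\leq\varphi\leq1$, with $\varphi=1$ on $[-s,s]$ and $\varphi=0$ outside $[-s-\ell,s+\ell]$. Both of the functions
\[
U+\ell\varphi=2(|x|-s-\ell)_++\ell,\qquad U-\ell\varphi=2(|x|-s)_+-\ell
\]
are convex.

Let $Y_1,\ldots,Y_n$ be independent with density proportional to $e^{-U}$. Then
\[
p:=\Pr(|Y_1|\leq s)=\frac{s}{s+1-e^{-\ell}/2}.
\]
Choose $s$ so that $np=k-\sqrt k$. Then $p\leq1/2$, $s\leq1$ and $s\sim p\sim k/n$. Put
\[
N(x):=\#\{i\colon|x_i|\leq s\},\qquad\Phi(x):=\ell\sum_i\bigl(\varphi(x_i)-\Ex\varphi(Y_1)\bigr).
\]
Let $X$ have density proportional to $\exp(-\sum_iU(x_i)-|\Phi(x)|)$. Its potential is the maximum of the two convex functions $\sum_iU(x_i)\pm\Phi(x)$, so $X$ is log-concave. It is invariant under permutations and sign changes, so a multiple of $X$ is isotropic. Scaling does not change $\Delta_k$. Hence it suffices to show that every subsequence has a further subsequence along which
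\[
\Pr(N(X')\geq k)-\Pr(N(X)\geq k)
\]
has a positive limit.

Put $\tau^2:=np(1-p)\sim k$. Since $\ell\leq Cp$ and $\Pr(|Y_1|\geq s+\ell)\geq c$,
\[
\Var\varphi(Y_1)\leq Cp,\qquad
\Cov\bigl(\varphi(Y_1),\ind_{\{|Y_1|\leq s\}}\bigr)=p(1-\Ex\varphi(Y_1))\geq cp .
\]
So $\Var\Phi(Y)\leq C$, and $\Cov(N(Y)/\tau,\Phi(Y))\geq c\ell\sqrt k$ stays bounded away from $0$. We also have $\tau\to\infty$ and $\ell\to0$. By the Lindeberg theorem, along a subsequence
\[
\Bigl(\frac{N(Y)-np}{\tau},\,\Phi(Y)\Bigr)\longrightarrow(g,\,ag+bg')
\]
in law, where $g,g'$ are independent standard Gaussian variables, $a>0$ and $b\geq0$. We may also assume that $\sqrt k/\tau\to z\in(0,\infty)$.

The law of $X$ is that of $Y$ reweighted by the bounded function $e^{-|\Phi|}$. Therefore $(N(X)-np)/\tau$ converges in law to a variable $Z$ with density proportional to $e^{-x^2/2}\,\Ex e^{-|ax+bg'|}$. The second factor is even and strictly decreasing in $|x|$. So $Z$ is symmetric, and
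\[
\Pr(N(X)\geq k)\longrightarrow\Pr(Z\geq z)<\Pr(g\geq z).
\]
The variables $(N(X)-np)/\tau$ have bounded second moments, so $\Ex N(X)=np+o(\tau)$. The variable $N(X')$ is binomial with this mean. Hence $\Pr(N(X')\geq k)\to\Pr(g\geq z)$, which completes the proof.
\end{proof}

\section{Symmetric norms}\label{sec:norms}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Assume that $X$ is not identically $0$. Let $x^*$ be the nonincreasing rearrangement of $(|x_i|)_{i\leq n}$. Put $M_k(x):=x_1^*+\ldots+x_k^*$ and $m_k:=\Ex M_k(X)$. We use Ky Fan's dominance theorem \cite[Theorem IV.2.2]{Bh}: if $M_k(x)\leq M_k(y)$ for all $k$, then $\|x\|\leq\|y\|$. Together with Jensen's inequality it gives
\[
\|\Ex X^*\|\leq\Ex\|X\|\leq\|\Ex X^*\|\ \Ex\max_{k\leq n}\frac{M_k(X)}{m_k}.
\]
We show that the last expectation is bounded.

Let $\sigma_i^2=\Var X_i$. By log-concavity, $\sigma_i\leq C\Ex|X_i|$. Applying \eqref{eq:KLS} to the standardised nonconstant coordinates, we get
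\[
\Var M_k(X)\leq C\max_{|I|=k}\sum_{i\in I}\sigma_i^2\leq Cm_1m_k .
\]
For $j\geq0$ let $k_j$ be the largest $k$ with $m_k\leq2^jm_1$. Given $k$, take the least $j\geq0$ with $k\leq k_j$. Then $m_k\geq2^{j-1}m_1$, so
\[
\frac{M_k(X)}{m_k}\leq2+\frac{|M_{k_j}(X)-m_{k_j}|}{2^{j-1}m_1}.
\]
Therefore $\Ex\max_kM_k(X)/m_k\leq2+C\sum_{j\geq0}2^{-j/2}\leq C$, and $\Ex\|X\|\sim\|\Ex X^*\|$. The same holds for $X'$.

Finally, \cite[Theorem 3]{LS} states that for a log-concave vector with uncorrelated coordinates,
\[
m_k\sim k\inf\Bigl\{t>0\colon\sum_i\Ex|X_i|\ind_{\{|X_i|\geq t\}}\leq kt\Bigr\}.
\]
The right-hand side depends only on the marginals. So $M_k(\Ex X^*)\sim M_k(\Ex X'^*)$ for all $k$, and Ky Fan's theorem gives $\|\Ex X^*\|\sim\|\Ex X'^*\|$.
\end{proof}

\end{document}
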